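\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremal}{Theorem}
\renewcommand{\thetheoremal}{\Alph{theoremal}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Bieberbach theorem for slice starlike functions]{A short proof of the Bieberbach theorem for slice starlike functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Ren proved that the coefficients of a slice starlike function on the quaternionic unit ball satisfy $|a_n|\leq n$, with equality only for the Koebe functions. We give a short, self-contained proof. The bound and the equality case both follow from one quadratic inequality, obtained by inverting a $2\times2$ complex matrix and applying Parseval's identity.
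\end{abstract}
\maketitle

\section{Introduction}

The slice regular functions of Gentili and Struppa \cite{GS} extend holomorphic function theory to the quaternions $\mathbb H$. On the open unit ball $\mathbb B\subset\mathbb H$ they are exactly the convergent series $f(q)=\sum q^na_n$ with $a_n\in\mathbb H$, and their slice derivative is $f'(q)=\sum nq^{n-1}a_n$. Many theorems about the unit disk $\mathbb D\subset\mathbb C$ have counterparts for these functions; see \cite{GSS}. We are concerned with a counterpart of the following theorem of de Branges \cite{Branges}, whose starlike case goes back to Nevanlinna \cite{Nevanlinna}.

\begin{theoremal}\label{deBranges}
If $z+\sum_{n\geq2}a_nz^n$ is holomorphic and injective on $\mathbb D$, then $|a_n|\leq n$ for all $n\geq 2$. Equality for some $n\geq2$ occurs only for the rotations of $z/(1-z)^2$.
\end{theoremal}

Gal, Gonz\'alez-Cervantes and Sabadini \cite{GGS} extended Theorem \ref{deBranges} to injective slice regular functions that preserve a slice. Xu and Ren \cite{XR} obtained a version in which no slice needs to be preserved. Following them, call a slice regular function $f(q)=q+\sum_{n\geq2}q^na_n$ on $\mathbb B$ \emph{slice starlike}, and write $f\in\mathcal S^*$, if
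\begin{equation}\label{starlike}
f(q)\neq0\quad\text{and}\quad \operatorname{Re}\big(f(q)^{-1}qf'(q)\big)>0,\qquad 0<|q|<1.
\end{equation}
For $u\in\partial\mathbb B$, the \emph{Koebe function} $K_u$ is
$$K_u(q)=\sum_{n=1}^{\infty}nq^nu^{n-1}.$$
In the notation of the regular product this is $q(1-qu)^{-\ast2}$. The main theorem of \cite{XR} reads as follows.

\begin{theorem}[Xu--Ren]\label{main}
If $f(q)=q+\sum_{n\geq2}q^na_n$ belongs to $\mathcal S^*$, then
$$|a_n|\leq n,\qquad n=2,3,\ldots.$$
For any given $n\geq2$, we have $|a_n|=n$ if and only if $f=K_u$ for some $u\in\partial\mathbb B$.
\end{theorem}

The proof in \cite{XR} adapts Nevanlinna's argument. It forms the regular quotient $p=f^{-\ast}\ast(qf')$, which requires the regular conjugate, the symmetrization and a description of their zeros. It transfers \eqref{starlike} to $p$ by the formula relating regular and pointwise quotients. It then applies the quaternionic Carath\'eodory theorem of Ren and Wang \cite{RW}, together with its equality case. That theorem rests in turn on a regular Cayley transform, the quaternionic Schwarz lemma and an average over roots of unity. Gori and Vlacci \cite{GV} also prove the coefficient bound for starlike slice regular functions, in a paper that develops the quaternionic Carath\'eodory class further.

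The proof given here needs none of this theory. We average \eqref{starlike} along a closed curve $q=V(z)^{-1}zV(z)$, $|z|=r$, where the holomorphic map $V$ is chosen to make $V(z)f(q)$ a polynomial in $z$. Parseval's identity then yields a finite inequality with free parameters (Lemma \ref{key}). One choice of the parameters gives
\begin{equation}\label{CK}
(n-1)^2|a_n|^2\leq4\sum_{m=1}^{n-1}m|a_m|^2,\qquad a_1=1,
\end{equation}
and hence the bound. A second choice gives the equality case.

Several ingredients are borrowed. For complex starlike functions, \eqref{CK} is due to Clunie and Keogh \cite{CK}, and the idea of truncating a series before applying Parseval's identity is Clunie's \cite{Clunie}. Identity \eqref{conj} below is the usual evaluation formula for the regular product. Alpay, Bolotnikov, Colombo and Sabadini combine it with Parseval's identity in the proof of \cite[Theorem 3.1]{ABCS}. The matrix that we invert, in place of taking a regular reciprocal, is the $2\times2$ realization of \cite{ACKS}; see also \cite[Section 3]{LLZ}. Our contribution is Lemma \ref{key} and its use for both halves of the theorem. No result of these papers is assumed.

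Section 2 fixes notation and records three identities. Section 3 checks that the Koebe functions are slice starlike and proves the lemma. Section 4 deduces Theorem \ref{main}.

\section{Preliminaries}

Let $\langle x,y\rangle=\operatorname{Re}(\bar xy)$ be the Euclidean inner product on $\mathbb H$. Then $\langle vx,vy\rangle=|v|^2\langle x,y\rangle$, and $\langle x,y\rangle=|x|^2\operatorname{Re}(x^{-1}y)$ for $x\ne0$. So \eqref{starlike} says exactly that
\begin{equation}\label{positive}
\langle f(q),qf'(q)\rangle>0,\qquad 0<|q|<1.
\end{equation}

We regard $\mathbb H=\mathbb C\oplus\mathbb Cj$ as the complex vector space $\mathbb C^2$, with scalars acting on the left. Right multiplication by a quaternion is then $\mathbb C$-linear, and the holomorphic maps $\mathbb D\to\mathbb H$ are the convergent series $\sum z^mx_m$ with $x_m\in\mathbb H$. For two such maps $X=\sum z^mx_m$ and $Y=\sum z^my_m$, termwise integration gives Parseval's identity
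\begin{equation}\label{parseval}
\frac1{2\pi}\int_0^{2\pi}\big\langle X(re^{i\theta}),Y(re^{i\theta})\big\rangle\,d\theta=\sum_{m}r^{2m}\langle x_m,y_m\rangle,\qquad 0<r<1.
\end{equation}

Let $f(q)=\sum_{k\geq1}q^ka_k$ converge on $\mathbb B$. Given $z\in\mathbb D$ and $v\in\mathbb H\setminus\{0\}$, put $q=v^{-1}zv$. Then $|q|=|z|$ and $z^kv=vq^k$, so
\begin{equation}\label{conj}
\sum_{k\geq1}z^kva_k=vf(q),\qquad \sum_{k\geq1}kz^kva_k=vqf'(q).
\end{equation}

Finally, differentiating the geometric series gives
\begin{equation}\label{geometric}
(1-t)^3\sum_{k\geq1}kt^{k-1}=1-t,\qquad (1-t)^3\sum_{k\geq1}k^2t^{k-1}=1+t.
\end{equation}

\section{An Example and a Lemma}

The following example shows that the bound in Theorem \ref{main} is attained.

\begin{example}\label{koebe}
For every $u\in\partial\mathbb B$, we have $K_u\in\mathcal S^*$.
\end{example}
\begin{proof}
Fix $q$ with $0<|q|<1$. The real linear map $A:x\mapsto qxu$ satisfies $|Ax|=|q||x|$ and $A^{k-1}q=q^ku^{k-1}$. Put $w=(1-A)^{-3}q\neq0$. By \eqref{geometric} with $t=A$, we have $K_u(q)=w-Aw$ and $qK_u'(q)=w+Aw$. Hence $\langle K_u(q),qK_u'(q)\rangle=(1-|q|^2)|w|^2>0$.
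\end{proof}

\begin{lemma}\label{key}
Let $f(q)=\sum_{k\geq1}q^ka_k\in\mathcal S^*$, so that $a_1=1$. For arbitrary quaternions $v_0,v_1,\ldots$, set
$$b_m=\sum_{k=1}^mv_{m-k}a_k,\qquad c_m=\sum_{k=1}^mkv_{m-k}a_k.$$
Then
\begin{equation}\label{keyineq}
|c_n-b_n|^2\leq4\sum_{m=1}^{n-1}\langle b_m,c_m\rangle,\qquad n\geq2.
\end{equation}
\end{lemma}
\begin{proof}
For $z\in\mathbb D$, consider the $\mathbb C$-linear map $M(z):v\mapsto\sum_{k\geq1}z^{k-1}va_k$ of $\mathbb H$. It is the identity for $z=0$. For $z\neq0$ it is injective by \eqref{conj}, since $f$ vanishes only at $0$. Its $2\times2$ matrix is holomorphic in $z$, so $M(z)^{-1}$ is holomorphic on $\mathbb D$ by Cramer's rule.

Put $d=c_n-b_n$ and
$$B(z)=\sum_{m=1}^{n-1}z^mb_m-\tfrac12z^nd.$$
The map $V(z)=M(z)^{-1}\big(z^{-1}B(z)\big)$ is holomorphic on $\mathbb D$ and satisfies
\begin{equation}\label{solve}
B(z)=\sum_{k\geq1}z^kV(z)a_k.
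\end{equation}
Define $C(z)=\sum_{k\geq1}kz^kV(z)a_k$. By \eqref{conj} with $v=V(z)$ and by \eqref{positive},
\begin{equation}\label{BC}
\langle B(z),C(z)\rangle\geq0,\qquad z\in\mathbb D.
\end{equation}
(Where $z=0$ or $V(z)=0$, both $B$ and $C$ vanish.)

Since $a_1=1$, comparing the coefficients of $z,\ldots,z^{n-1}$ in \eqref{solve} shows successively that the Taylor coefficients of $V$ begin with $v_0,\ldots,v_{n-2}$. These are the only ones that enter
$$C(z)-B(z)=\sum_{k\geq2}(k-1)z^kV(z)a_k$$
up to order $n$. So the coefficient of $z^m$ in $C-B$ is $c_m-b_m$ for $m\leq n$, and
$$C(z)=\sum_{m=1}^{n-1}z^mc_m+\tfrac12z^nd+O(z^{n+1}).$$
As $B$ has degree at most $n$, \eqref{parseval} and \eqref{BC} give
$$0\leq\sum_{m=1}^{n-1}r^{2m}\langle b_m,c_m\rangle-\tfrac14r^{2n}|d|^2,\qquad 0<r<1.$$
Letting $r\to1$ proves \eqref{keyineq}.
\end{proof}

\section{Coefficient Estimates}

\begin{proof}[Proof of Theorem \ref{main}]
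Apply Lemma \ref{key} to the sequence $(v_0,v_1,\ldots)=(1,0,0,\ldots)$. Then $b_m=a_m$ and $c_m=ma_m$, so \eqref{keyineq} becomes \eqref{CK}. If $|a_m|\leq m$ for all $m<n$, then
\begin{equation}\label{cubes}
(n-1)^2|a_n|^2\leq4\sum_{m=1}^{n-1}m|a_m|^2\leq4\sum_{m=1}^{n-1}m^3=(n-1)^2n^2.
\end{equation}
Since $a_1=1$, the bound follows by induction.

Suppose that equality holds for some $n\geq2$. Then \eqref{cubes} forces $|a_m|=m$ for all $m\leq n$, so $a_2=2u$ with $|u|=1$. We show by induction that $a_N=Nu^{N-1}$ for every $N$. This holds for $N=1,2$. Let $N\geq3$, assume it for all smaller indices, and put $\delta=a_N-Nu^{N-1}$. Apply Lemma \ref{key} to the coefficients of $(1-tu)^3$, that is, to
$$(v_0,v_1,\ldots)=(1,-3u,3u^2,-u^3,0,0,\ldots).$$
Powers of $u$ commute with one another, and $a_N$ enters only through the term $k=m=N$. So \eqref{geometric} gives
$$(b_1,\ldots,b_N)=(1,-u,0,\ldots,0,\delta),\qquad (c_1,\ldots,c_N)=(1,u,0,\ldots,0,N\delta),$$
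with $N-3$ zeros in each list. Now \eqref{keyineq} reads
$$(N-1)^2|\delta|^2\leq4(1-|u|^2)=0.$$
Hence $\delta=0$, and $f=K_u$. Conversely, the $n$-th coefficient of $K_u$ has modulus $n$ for every $n$.
\end{proof}

\begin{remark}
The curve $q=V(z)^{-1}zV(z)$ generally leaves the plane $\mathbb C$, and some use of other slices is unavoidable. For real $s>2$, the function $f(q)=q+q^2sj$ has $|a_2|>2$, although $\langle f(z),zf'(z)\rangle=|z|^2+2s^2|z|^4>0$ for all $z\in\mathbb D\setminus\{0\}$.
\end{remark}

\begin{remark}
Lemma \ref{key} also contains the Fekete--Szeg\H{o} inequality of \cite{XR}. For $f\in\mathcal S^*$, put $u=a_2/2$ and $\delta=a_3-3u^2$, so that $|u|\leq1$. With $n=3$, $v_0=1$ and $v_1=y-3u$, where $y\in\mathbb H$, inequality \eqref{keyineq} becomes
$$|\delta+yu|^2\leq1+|y|^2-|u|^2.$$
Choose $y$ with $|y|=|u|$ and $|\delta+yu|=|\delta|+|u|^2$. This gives $|\delta|\leq1-|u|^2$. Thus, for every $\lambda\in\mathbb H$,
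$$|a_3-\lambda a_2^2|=|\delta+(3-4\lambda)u^2|\leq\max\{1,|4\lambda-3|\}.$$
\end{remark}

\end{document}
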